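\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Hitting by time reversal]{Hitting the origin with a Brownian flow: a short proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let all points of $\mathbb{R}^n$ be moved by the same Brownian motion and
repelled from the origin by the drift $F(\|x\|)x/\|x\|^2$, where $F$ is
nonnegative, bounded and Lipschitz. Lee, Mueller and Neuman proved that a set
starting away from the origin never reaches it if $F\geq C^*n$. They also
proved that if $F\leq c^*n^{3/4}$, then a half-space reaches the origin almost
surely, and any set with nonempty interior does so with positive probability.
We give short proofs of these results. For the hitting statements we follow a
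single trajectory backward in time from the origin. This argument needs only
$\sup F<n/2$, so it also shows that the transition occurs at order $n$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
\label{section:introduction}

This note concerns the question of when a Brownian flow can overcome a singular
repulsion and bring some point of a given set to the origin. Fix $n\geq1$, a
standard $n$-dimensional Brownian motion $W$, and a bounded Lipschitz function
$F:[0,\infty)\to[0,\infty)$. The flow is given by
\begin{equation}
\label{eq:flow}
d\phi_t(x)=F(\|\phi_t(x)\|)\frac{\phi_t(x)}{\|\phi_t(x)\|^2}\,dt+dW_t,
\qquad \phi_0(x)=x,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm and the same $W$ is used for every $x$.
For $\mathcal{A}\subset\mathbb{R}^n$, let $\tau(\mathcal{A})$ be the time at
which the image $\phi_t(\mathcal{A})$ reaches the origin; the exact definition
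is in Section~\ref{section:setup}. The event of interest is
\begin{equation*}
G_{\mathcal{A}}=\{\tau(\mathcal{A})<\infty\}.
\end{equation*}

We first recall what is known. If $F$ is a constant $\alpha$, then
$\|\phi_t(x)\|$ is a Bessel process of dimension $n+2\alpha$. For $n\geq2$ a
fixed starting point therefore avoids the origin, and hitting can only be due to
exceptional starting points that depend on the Brownian path. Lee, Mueller and
Neuman \cite{lmn20}, who attribute the problem to A.~Kuznetsov, found constants
$C^*,c^*>0$ independent of $n$ such that $F\geq C^*n$ prevents hitting, while
$F\leq c^*n^{3/4}$ allows it. They also gave a heuristic reason to expect the
transition at order $n$.

Most of \cite{lmn20} is occupied by the hitting result. Its proof covers the
Brownian path by balls on many scales and estimates the time spent in each ball
with the Ciesielski--Taylor identity. From this it bounds the sideways and
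vertical displacements of all points of a half-space, and it concludes by
comparison with a random walk.

We prove the following versions of Theorems 1--3 of \cite{lmn20}. The first says
that a strong drift keeps the whole set away from the origin.

\begin{theorem}
\label{thm:not-hit}
Let $n\geq1$ and $F\geq63n$. If $\mathcal{A}\subset\mathbb{R}^n$ is at positive
distance from the origin, then
\begin{equation*}
P(G_{\mathcal{A}})=0.
\end{equation*}
Moreover, $\inf_{x\in\mathcal{A}}\|\phi_t(x)\|\to\infty$ almost surely as
$t\to\infty$.
\end{theorem}

The other two deal with a weak drift. We write $\|F\|_\infty=\sup F$.

\begin{theorem}
\label{thm:half-space}
Let $n\geq1$ and $\|F\|_\infty<n/2$. If
$\mathcal{A}=\{x\in\mathbb{R}^n:x_1\geq1\}$, then
\begin{equation*}
P(G_{\mathcal{A}})=1.
\end{equation*}
\end{theorem}

\begin{theorem}
\label{thm:interior}
Let $n\geq1$ and $\|F\|_\infty<n/2$. If $\mathcal{A}\subset\mathbb{R}^n$ has
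nonempty interior, then
\begin{equation*}
P(G_{\mathcal{A}})>0.
\end{equation*}
\end{theorem}

Since $n^{3/4}\leq n$, these statements contain the results of \cite{lmn20},
with $C^*=63$ and any $c^*<1/2$. They also close the gap between the orders
$n^{3/4}$ and $n$.

The idea behind Theorems~\ref{thm:half-space} and~\ref{thm:interior} is to ask
where the point that is at the origin at time $t$ came from. Traced backward, it
performs a diffusion $Y$ which starts at the origin and has the opposite drift.
The drift of $\|Y\|^2$ is at least $n-2\|F\|_\infty$. When this is positive, $Y$
escapes from the origin, and by symmetry it does so in a uniformly distributed
direction. So it has a chance of ending in any given ball, and in that case the
ball contains a point which the forward flow takes to the origin. No estimate
that is uniform over starting points is needed.

Reversing a stochastic flow is a classical device; see Kunita \cite{kun90}. It
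is a basic tool for SLE (Rohde and Schramm \cite{rs05}), and Dimitroff and
Scheutzow \cite{ds11} point out that it exchanges expansion and attraction for
flows with radial drift. Applying It\^o's formula to $\|Y\|^2$ is a familiar
way to study the attracting drift $-\alpha y/\|y\|^2$, which serves as a
counterexample in the theory of singular equations; see Beck, Flandoli,
Gubinelli and Maurelli \cite{bfgm19}. We have not seen these ideas applied to
the present problem. For Theorem~\ref{thm:not-hit} we keep the scheme of
\cite[Section~3]{lmn20}, in which a radius is repeatedly doubled or halved. We
shorten it by defining the radii from $W$ alone, and by using Doob's inequality
in place of comparisons of Bessel processes. No result of \cite{lmn20} is used.

The bound $n/2$ is optimal when $n=1$. Indeed, for $F\equiv\alpha$ trajectories
on the line do not cross, so $\tau([1,\infty))$ is the hitting time of $0$ for a
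Bessel process of dimension $1+2\alpha$. This time is almost surely infinite if
$\alpha\geq1/2$. For $n\geq2$ we do not determine what happens between $n/2$
and $63n$.

\section{Construction of the flow}
\label{section:setup}

As in \cite{lmn20}, the hitting time is defined by cutting off the singularity.
For integers $N\geq1$, put
\begin{equation*}
f_N(y)=\frac{F(\|y\|)\,y}{(\|y\|\vee N^{-1})^2}.
\end{equation*}
This field is bounded and Lipschitz, and it equals the drift in
\eqref{eq:flow} when $\|y\|\geq1/N$. For every $N$ and $y\neq0$,
\begin{equation}
\label{eq:f-bounds}
y\cdot f_N(y)\leq\|F\|_\infty,
\qquad
\|f_N(y)\|\leq\frac{\|F\|_\infty}{\|y\|}.
\end{equation}
Let $\phi^{(N)}$ solve
\begin{equation}
\label{eq:truncated}
\phi^{(N)}_t(x)=x+W_t+\int_0^tf_N\big(\phi^{(N)}_s(x)\big)\,ds.
\end{equation}
For each continuous path $W$, this is an ordinary differential equation for
$\phi^{(N)}_t(x)-W_t$ with a bounded Lipschitz vector field. It can be solved
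uniquely from any point, both forward and backward in time. In particular, each
$\phi^{(N)}_t$ is a bijection of $\mathbb{R}^n$.

Let $(\mathcal{F}_t)$ be the filtration of $W$, and define the stopping times
\begin{equation*}
\tau^{(N)}(\mathcal{A})
=\inf\Big\{t\geq0:\inf_{x\in\mathcal{A}}\|\phi^{(N)}_t(x)\|\leq1/N\Big\}.
\end{equation*}
Before this time no trajectory from $\mathcal{A}$ meets the cutoff. Hence
\begin{equation}
\label{eq:consistent}
\phi^{(N')}_t(x)=\phi^{(N)}_t(x)
\quad\text{for } N'\geq N,\ x\in\mathcal{A},\ t<\tau^{(N)}(\mathcal{A}),
\end{equation}
and this common value is $\phi_t(x)$. It follows that $\tau^{(N)}(\mathcal{A})$
is nondecreasing in $N$, and we set
\begin{equation*}
\tau(\mathcal{A})=\lim_{N\to\infty}\tau^{(N)}(\mathcal{A}).
\end{equation*}
The values of $f_N$ on $\{\|y\|<1/N\}$ have no effect on
$\tau^{(N)}(\mathcal{A})$, so this is the hitting time of
\cite[Section~2]{lmn20}. Clearly $G_{\mathcal{A}}\subset G_{\mathcal{A}'}$
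whenever $\mathcal{A}\subset\mathcal{A}'$.

\section{Proof of Theorem~\ref{thm:not-hit}}
\label{section:not-hit}

The plan is to keep track of a ball around the origin that contains no point of
the image of $\mathcal{A}$. We wait until $W$ has moved by half the radius. The
following pathwise lemma shows that at least half of the radius is then left,
and that the radius has doubled if the wait was long.

\begin{lemma}
\label{lem:push}
Let $F\geq m>0$ and $\rho>2/N$. Suppose that $\|\phi^{(N)}_s(x)\|\geq\rho$, and
that $\|W_t-W_s\|\leq\rho/2$ for all $t\in[s,s']$. Then
\begin{equation*}
\|\phi^{(N)}_t(x)\|\geq\sqrt{\rho^2+m(t-s)}-\rho/2
\quad\text{for all } t\in[s,s'].
\end{equation*}
\end{lemma}

\begin{proof}
Write $X_t=\phi^{(N)}_t(x)$, $w_t=W_t-W_s$ and $v_t=X_t-w_t$. Then $v$ is
continuously differentiable, with derivative $f_N(X_t)$. At any time
$t\in[s,s']$ with $\|v_t\|\geq\rho$, we have $\|X_t\|\geq\rho/2>1/N$ and
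\begin{equation*}
2v_t\cdot X_t=\|X_t\|^2+\|v_t\|^2-\|w_t\|^2\geq\|X_t\|^2.
\end{equation*}
At such a time, therefore,
\begin{equation*}
\frac{d}{dt}\|v_t\|^2=F(\|X_t\|)\frac{2v_t\cdot X_t}{\|X_t\|^2}\geq m>0.
\end{equation*}
Since $\|v_s\|\geq\rho$, it follows that $\|v_t\|$ never falls below $\rho$ on
$[s,s']$, and that $\|v_t\|^2\geq\rho^2+m(t-s)$. Finally,
$\|X_t\|\geq\|v_t\|-\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not-hit}]
Let $T_0=0$, and let $\rho_0>0$ be the distance from $\mathcal{A}$ to the
origin. Define recursively
\begin{gather*}
T_{k+1}=\inf\{t\geq T_k:\|W_t-W_{T_k}\|=\rho_k/2\},
\qquad
\xi_k=\frac{T_{k+1}-T_k}{\rho_k^2},\\
\rho_{k+1}=
\begin{cases}
2\rho_k & \text{if } \xi_k\geq1/(12n),\\
\rho_k/2 & \text{otherwise.}
\end{cases}
\end{gather*}
By the strong Markov property and Brownian scaling, the $\xi_k$ are independent
copies of the exit time of $W$ from the ball of radius $1/2$. Doob's maximal
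inequality for the submartingale $\|W_t\|^2$ gives
\begin{equation*}
P\Big(\xi_k<\frac1{12n}\Big)\leq4E\|W_{1/(12n)}\|^2=\frac13.
\end{equation*}
Thus $\log_2\rho_k$ is a random walk which steps up with probability at least
$2/3$. Almost surely, then, $\rho_k\to\infty$, so that
$\rho_*=\inf_k\rho_k>0$ and $T_k\geq\rho_*^2\sum_{j<k}\xi_j\to\infty$.

Fix a path with these properties, and take $N>2/\rho_*$ and $x\in\mathcal{A}$.
Suppose that $\|\phi^{(N)}_{T_k}(x)\|\geq\rho_k$, which is true for $k=0$.
Lemma~\ref{lem:push} with $m=63n$ gives
\begin{equation}
\label{eq:stay-away}
\|\phi^{(N)}_t(x)\|\geq\rho_k/2\quad\text{for } T_k\leq t\leq T_{k+1}.
\end{equation}
Since $\sqrt{1+63/12}-1/2=2$, it also gives
\begin{equation*}
\|\phi^{(N)}_{T_{k+1}}(x)\|
\geq\rho_k\Big(\sqrt{1+63n\xi_k}-\frac12\Big)\geq\rho_{k+1}.
\end{equation*}
By induction, \eqref{eq:stay-away} holds for every $k$ and every
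$x\in\mathcal{A}$. As $\rho_*/2>1/N$ and $T_k\to\infty$, we get
$\tau(\mathcal{A})\geq\tau^{(N)}(\mathcal{A})=\infty$. The last assertion of the
theorem follows from \eqref{eq:stay-away} because $\rho_k\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:half-space} and~\ref{thm:interior}}
\label{section:hit}

Let $\mathbf{B}_r(z)$ be the open ball with center $z$ and radius $r$. Both
theorems come from one scale-invariant estimate, which is proved in
Section~\ref{section:reversal}.

\begin{proposition}
\label{prop:ball}
Let $\|F\|_\infty<n/2$ and $0<\varepsilon<1/2$. There is a constant
$p=p(n,\|F\|_\infty,\varepsilon)>0$ such that, for every $z\neq0$,
\begin{equation*}
P\big(G_{\mathbf{B}_{2\varepsilon\|z\|}(z)}\big)\geq p.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
A set with nonempty interior contains $\mathbf{B}_{2\varepsilon\|z\|}(z)$ for
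some $z\neq0$ and some $\varepsilon\in(0,1/2)$. Apply
Proposition~\ref{prop:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half-space}]
For $a>0$ let $\mathcal{H}_a=\{x:x_1\geq a\}$. This half-space contains
$\mathbf{B}_a(2ae_1)$, where $e_1=(1,0,\ldots,0)$. So
Proposition~\ref{prop:ball} with $\varepsilon=1/4$ gives $p>0$ such that
\begin{equation}
\label{eq:all-half-spaces}
P(G_{\mathcal{H}_a})\geq p\quad\text{for all } a>0.
\end{equation}
We claim that $P(G_{\mathcal{H}_1}\mid\mathcal{F}_t)\geq p$ almost surely, for
each $t$. This is clear on $\{\tau(\mathcal{H}_1)\leq t\}$.

On the complementary event, let $N$ be the least integer with
$\tau^{(N)}(\mathcal{H}_1)>t$. The map $\phi^{(N)}_t$ is onto, and it moves no
point by more than $D=\|W_t\|+t\sup_y\|f_N(y)\|$. Hence, by
\eqref{eq:consistent},
\begin{equation*}
\phi^{(N')}_t(\mathcal{H}_1)=\phi^{(N)}_t(\mathcal{H}_1)\supset\mathcal{H}_a
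\quad\text{for all } N'\geq N,
\end{equation*}
where $a=\lceil1+D\rceil$ is $\mathcal{F}_t$-measurable. Let $\tilde\tau$ denote
hitting times for the flow driven by $W_{t+\cdot}-W_t$. The inclusion shows that
$\tau^{(N')}(\mathcal{H}_1)\leq t+\tilde\tau^{(N')}(\mathcal{H}_a)$ for
$N'\geq N$, and so $\tau(\mathcal{H}_1)\leq t+\tilde\tau(\mathcal{H}_a)$. The new
Brownian motion is independent of $\mathcal{F}_t$, so the claim follows from
\eqref{eq:all-half-spaces}.

By L\'evy's zero--one law,
$P(G_{\mathcal{H}_1}\mid\mathcal{F}_t)\to\mathbf{1}_{G_{\mathcal{H}_1}}$ almost
surely as $t\to\infty$ through the integers. The indicator is therefore almost
surely at least $p$, and so it equals $1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ball}}
\label{section:reversal}

Put $r=\|z\|$ and $\mathcal{A}=\mathbf{B}_{2\varepsilon r}(z)$. Fix $N$, and let
$Y$ be the diffusion started at the origin with the opposite drift,
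\begin{equation}
\label{eq:Y}
Y_t=W_t-\int_0^tf_N(Y_s)\,ds.
\end{equation}
We first bound the hitting probability from below by $P(Y_t\in\mathcal{A})$. We
then bound a time average of $P(Y_t\in\mathcal{A})$ from below, uniformly in $N$
and $z$.

\medskip
\textbf{Step 1: time reversal.} We show that for every $t>0$,
\begin{equation}
\label{eq:duality}
P\big(\tau^{(N)}(\mathcal{A})\leq t\big)\geq P(Y_t\in\mathcal{A}).
\end{equation}
The process $\hat W_s=W_{t-s}-W_t$, $0\leq s\leq t$, is a standard Brownian
motion. Let $\hat Y$ solve \eqref{eq:Y} with $\hat W$ in place of $W$, so that
$\hat Y_t$ has the same law as $Y_t$. Since $\hat W_{t-s}-\hat W_t=W_s$, we have
\begin{equation*}
\hat Y_{t-s}=\hat Y_t+W_s+\int_0^sf_N(\hat Y_{t-u})\,du,
\qquad 0\leq s\leq t.
\end{equation*}
This is equation \eqref{eq:truncated} with $x=\hat Y_t$. Uniqueness holds there
path by path for all $x$, so $\phi^{(N)}_t(\hat Y_t)=\hat Y_0=0$. Thus
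$\hat Y_t\in\mathcal{A}$ implies $\tau^{(N)}(\mathcal{A})\leq t$, which proves
\eqref{eq:duality}.

\medskip
\textbf{Step 2: reaching radius $r$.} Let
\begin{equation*}
\sigma=\inf\{t:\|Y_t\|=r\},
\qquad
T=\frac{2r^2}{n-2\|F\|_\infty}.
\end{equation*}
By It\^o's formula and \eqref{eq:f-bounds},
\begin{align*}
r^2\geq E\|Y_{T\wedge\sigma}\|^2
&=E\int_0^{T\wedge\sigma}\big(n-2Y_s\cdot f_N(Y_s)\big)\,ds\\
&\geq(n-2\|F\|_\infty)\,T\,P(\sigma>T).
\end{align*}
Hence $P(\sigma\leq T)\geq1/2$.

\medskip
\textbf{Step 3: staying near radius $r$.} Let $h=\varepsilon r^2/(2n)$, and
consider the event
\begin{equation*}
\mathcal{E}=\Big\{\sigma\leq T,\
\sup_{s\leq h}\|W_{\sigma+s}-W_\sigma\|<\varepsilon r/2\Big\}.
\end{equation*}
By Step 2, the strong Markov property and Brownian scaling,
$P(\mathcal{E})\geq q/2$, where
\begin{equation*}
q=P\Big(\sup_{s\leq\varepsilon/(2n)}\|W_s\|<\varepsilon/2\Big)>0.
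\end{equation*}
Within distance $\varepsilon r$ of $Y_\sigma$ we have $\|y\|\geq r/2$, so
$\|f_N(y)\|\leq n/r$ by \eqref{eq:f-bounds}. Until $Y$ leaves this neighborhood,
the drift can thus displace it by at most $hn/r=\varepsilon r/2$ in time $h$. On
$\mathcal{E}$ it follows that $\|Y_{\sigma+s}-Y_\sigma\|<\varepsilon r$ for all
$s\leq h$. Writing
$\mathcal{S}=\{y:(1-\varepsilon)r<\|y\|<(1+\varepsilon)r\}$, we obtain
\begin{equation}
\label{eq:shell}
\int_0^{T+h}P(Y_t\in\mathcal{S})\,dt\geq hP(\mathcal{E})\geq\frac{hq}{2}.
\end{equation}

\medskip
\textbf{Step 4: the direction.} The field $f_N$ commutes with orthogonal maps
and $Y_0=0$, so the law of $Y_t$ is invariant under these maps. If
$y\in\mathcal{S}$ and the unit vector $y/\|y\|$ is within $\varepsilon$ of $z/r$,
then $y\in\mathcal{A}$ by the triangle inequality. Therefore
\begin{equation}
\label{eq:cap}
P(Y_t\in\mathcal{A})\geq\gamma P(Y_t\in\mathcal{S}),
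\end{equation}
where $\gamma>0$ is the uniform probability measure of the cap
$\{u:\|u-e_1\|<\varepsilon\}$ in the unit sphere. (For $n=1$, $\gamma=1/2$.)

Averaging \eqref{eq:duality} over $t\in(0,T+h)$, and then using \eqref{eq:cap}
and \eqref{eq:shell}, we find
\begin{equation*}
P\big(\tau^{(N)}(\mathcal{A})\leq T+h\big)
\geq\frac1{T+h}\int_0^{T+h}P(Y_t\in\mathcal{A})\,dt
\geq\frac{\gamma qh}{2(T+h)}=:p.
\end{equation*}
Both $T$ and $h$ are constant multiples of $r^2$, so $p$ depends only on $n$,
$\|F\|_\infty$ and $\varepsilon$. As $N\to\infty$, the events on the left
decrease to $\{\tau(\mathcal{A})\leq T+h\}$. Hence $P(G_{\mathcal{A}})\geq p$.
\qed

\end{document}
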